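\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand \br{\mathbb{R}}
\newcommand \id{\mathrm{id}}
\newcommand \Ker{\operatorname{Ker}}
\newcommand \Span{\operatorname{Span}}
\newcommand \ad{\operatorname{ad}}
\newcommand \Ad{\operatorname{Ad}}
\newcommand \g{\mathfrak g}
\newcommand \h{\mathfrak h}
\newcommand \ig{\mathfrak i}
\newcommand \kg{\mathfrak k}
\newcommand \lf{\mathfrak l}
\newcommand \m{\mathfrak m}
\newcommand \n{\mathfrak n}
\newcommand \rg{\mathfrak r}
\newcommand \s{\mathfrak s}
\newcommand \ug{\mathfrak u}
\newcommand \z{\mathfrak z}
\newcommand \so{\mathfrak{so}}
\newcommand \slt{\mathfrak{sl}(2,\br)}
\newcommand \cU{\mathcal U}
\newcommand \ov{\overline}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
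\newtheorem{example}{Example}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Lorentzian geodesic orbit manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify simply connected Lorentzian geodesic orbit manifolds of all dimensions in terms of Riemannian ones: each is obtained from a Riemannian geodesic orbit space by one of five explicit constructions. Nothing is assumed about the isometry group. We classify in the same way the larger class of Lorentzian manifolds whose timelike geodesics are orbits, and deduce that all these manifolds are geodesically complete.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A geodesic of a connected pseudo-Riemannian manifold $M$ is \emph{homogeneous} if, up to parametrisation, it is an orbit of a one-parameter group of isometries. When all geodesics are homogeneous, $M$ is a \emph{geodesic orbit manifold}, or a GO-manifold. If the one-parameter groups can be taken in a given Lie group $L$ acting on $M$ by isometries, we say that $M$ is a \emph{GO-space for $L$}. These notions go back to Kowalski and Vanhecke \cite{KV} and, in indefinite signature, to Du\v{s}ek and Kowalski \cite{DK}. They cover symmetric, weakly symmetric and naturally reductive spaces.

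The Riemannian theory is surveyed in \cite{BN}. Riemannian GO-nilmanifolds are at most two-step \cite{G}, and those which are associated with graphs or are non-singular are classified in \cite{Nik} and \cite{NZ}. For homogeneous spaces of compact simple groups see \cite{CCYZ}.

In Lorentzian signature the model result is the theorem of Cahen and Wallach \cite{CW}: a simply connected Lorentzian symmetric space is the product of a Riemannian symmetric space with a timelike line, a space of constant curvature or a symmetric plane wave. Ernst and Galaev \cite{EG} showed how to construct all simply connected naturally reductive Lorentzian spaces from Riemannian ones. Both results rest on holonomy, which is not available for general GO-manifolds. For these, classifications were known in dimensions three and four \cite{CM, CZ}. In arbitrary dimension the work has concentrated on nilmanifolds $N$ which are GO-spaces for a group $N \rtimes H$. Following \cite{CWZ}, Nikolayevsky and Wolf \cite{NW} proved that such a Lorentzian nilmanifold either is at most two-step or is a double extension of a Riemannian GO-nilmanifold, in which case the step can be arbitrarily large. See \cite{CNWZ, CZZ} for the next two signatures.

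In this paper we describe all Lorentzian GO-manifolds. It is convenient to specify a metric $g$ by its inverse $h=g^{-1}$, the \emph{cometric}. We regard $h$ as a fibrewise quadratic function on $T^*M$ and vector fields as fibrewise linear functions, so that the Euclidean cometric is $\sum_i \partial_i^2$. Lorentzian metrics have signature $(-,+,\dots,+)$, and a \emph{space form} is a complete, simply connected Lorentzian manifold of constant curvature and of dimension at least two.

Let $F$ be a simply connected Riemannian manifold, with cometric $h_F$, which is a GO-space for a connected Lie group $L$. The action need not be effective. Except in type II below, $\xi$ denotes a central element of the Lie algebra $\lf$ of $L$ which is nonzero as a vector field on $F$; its length is constant. We define five types of Lorentzian manifolds.

\smallskip
\noindent\textbf{Type I.} $M=F$ and $h=h_F-c\,\xi^2$, where $c\,|\xi|^2>1$.

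\smallskip
\noindent\textbf{Type II.} $M$ is the metric product of a space form $M_0$ and $F$ (which may be a point).

\smallskip
\noindent\textbf{Type III.} Let $M_0$ be a two-dimensional space form with an orthonormal frame $e_1,e_2$, where $e_1$ is timelike, and let $a$ be a $1$-form on $M_0$ such that $da$ is the area form. Then $M=M_0\times F$ and
\[
h=-(e_1-a(e_1)\xi)^2+(e_2-a(e_2)\xi)^2+h_F.
\]

\noindent\textbf{Type IV.} Let $(M_0,h_0)$ be the anti-de Sitter space of dimension $d\ge 3$, that is, the universal cover of a quadric $\<X,X\>=\mathrm{const}<0$ in the space $\br^{2,d-1}$ of index two. Choose vectors $a_1,a_2$ spanning a totally isotropic plane. The Killing field $\xi_0(X)=\<a_1,X\>a_2-\<a_2,X\>a_1$ is null and generates a free, proper action of $\br$ on $M_0$. Then $M$ is the quotient of $M_0\times F$ by the flow of $\xi_0-\xi$, and $h$ is the push-forward of
\[
h_0+h_F+c\,\xi^2, \qquad c\in\br .
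\]

\noindent\textbf{Type V.} Let $\theta:L\to\br$ be a surjective homomorphism whose kernel $L_0$ is transitive on $F$; we also write $\theta$ for its differential. Assume that
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} every geodesic $\gamma$ of $F$ has the form $\gamma(t)=\exp(tY)\gamma(0)$, where $Y\in\lf$ and $\theta(Y)=\<\dot\gamma,\xi\>$.
\end{enumerate}
Let $\z\subset\Ker\theta$ be an abelian ideal of $\lf$ containing $\xi$, and let $\sigma$ be an orthogonal representation of $L$ on a Euclidean space $W$. Take any $L_0$-equivariant linear map $\Phi_0:W\to\z$ and any $L_0$-equivariant symmetric operator $Q_0$ on $W$. For $u=\theta(l)$ put $\Phi_u=\Ad(l)\Phi_0\sigma(l)^{-1}$ and $Q_u=\sigma(l)Q_0\sigma(l)^{-1}$. Then $M=\br\times W\times F$, with the coordinate $u$ on $\br$ and orthonormal coordinates $x=(x_i)$ on $W$, and
\begin{equation}\label{eq:wave}
h=\sum\nolimits_i\partial_i^2+h_F+2\xi\,(\partial_u+\Phi_ux)+\<Q_ux,x\>\,\xi^2 .
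\end{equation}
Here $\Phi_ux\in\z$ is viewed as a vector field on $F$. We also consider the following additional condition.
\begin{enumerate}[label=(W\arabic*),start=2]
\item\label{W2} For each $w\in W$, every geodesic of $F$ orthogonal to $\xi$ is an orbit of a one-parameter subgroup of $L_0$ which fixes $w$.
\end{enumerate}

Our main result is as follows.

\begin{theorem*}
Let $M$ be a connected, simply connected Lorentzian manifold.
\begin{enumerate}[label=\emph{(\roman*)},ref=\roman*]
\item\label{it:time} All timelike geodesics of $M$ are homogeneous if and only if $M$ is isometric to a manifold of one of the types \emph{I--V}.

\item\label{it:go} $M$ is a geodesic orbit manifold if and only if it is isometric to a manifold of type \emph{I}, \emph{II} or \emph{III}, of type \emph{IV} with $d=3$, or of type \emph{V} satisfying \emph{\ref{W2}}.
\end{enumerate}
\end{theorem*}

Both properties pass to the universal cover, so the Theorem gives the local structure in general. A null geodesic may be an orbit only after a non-affine change of parameter \cite{DK}, and so the completeness of a Lorentzian GO-manifold does not follow from the definition. The classification settles this point.

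\begin{corollary*}
A connected Lorentzian manifold whose timelike geodesics are homogeneous, in particular any Lorentzian GO-manifold, is geodesically complete. If it is simply connected, then every null geodesic, with its affine parameter, is an orbit of a one-parameter group of isometries.
\end{corollary*}

Like the results of \cite{CW,EG}, the Theorem is a reduction to the Riemannian case; we do not enumerate the spaces $F$. The five types overlap, for instance in the flat case. The class in \eqref{it:time} is strictly larger than the class in \eqref{it:go} (Example~\ref{ex:schr}). We do not assume that $M$ is reductive.

The proof is divided according to the isotropy algebra of the full isometry group. Most of the work is in the case when that algebra fixes a null vector and contains null rotations. We then find a Heisenberg-like ideal in the isometry algebra and recover $F$ from the stabiliser of a linear form on that ideal.

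\section{Preliminaries and examples}
\label{s:pre}

Let a connected Lie group $G$ act transitively on a simply connected manifold $M$, preserving a cometric $h$. The stabiliser $H$ of a point $o$ is connected. Put $V=T_oM=\g/\h$ and identify $V^*$ with the annihilator of $\h$ in $\g^*$. An element $X\in\g$ is also regarded as a vector field on $M$ and as a function on $T^*M$; brackets are always those of $\g$. A bar denotes the image in $V$ of an element or a subspace of $\g$. For $\eta\in V^*$ we write $h\eta\in V$ for the dual vector. A \emph{trajectory} is an integral curve of the Hamiltonian field of $\frac12h$.

The Geodesic Lemma of \cite{KV,DK} takes the following form, which needs no reductive decomposition.

\begin{lemma}\label{l:geod}
For $\eta\in V^*$ and $A\in\g$ the following are equivalent:
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item the trajectory through $\eta$ is $t\mapsto\exp(tA)\eta$;
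\item\label{it:diff} the functions $A$ and $\frac12h$ on $T^*M$ have the same differential at $\eta$;
\item $\ov A=h\eta$ and $\eta([A,\g])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (b) says that the Hamiltonian fields of $A$ and $\frac12h$ agree at $\eta$. Both are invariant under $\exp(tA)$, so (b) is equivalent to (a). The derivative of $\frac12h-A$ at $\eta$ along the fibre is $h\eta-\ov A$, and its derivative along the lift of $X\in\g$ is $\pm\eta([A,X])$. These directions span $T_\eta T^*M$, so (b) is equivalent to (c).
\end{proof}

We then say that $A$ \emph{generates} $\eta$ and that $\eta$ is \emph{homogeneous}. Orbits have constant speed, so the covectors of a non-null homogeneous geodesic are homogeneous for the full isometry group. If $\xi\in\g$ is central and $A$ generates $\eta$ for $h$, then $A+c\,\eta(\xi)\xi$ generates $\eta$ for $h+c\,\xi^2$. Thus \emph{adding a multiple of $\xi^2$ to $h$ does not change the set of homogeneous covectors}.

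Every $H$-invariant polynomial on $V^*$ extends to a $G$-invariant function on $T^*M$. We call these functions the \emph{invariants}. Their relation to the GO property is known in the Riemannian case, see \cite{J}.

\begin{lemma}\label{l:inv}
\leavevmode
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:int} If all covectors in a nonempty open subset of $V^*$ are homogeneous, then all invariants are constant along trajectories. In particular, every $G$-invariant vector field is Killing.

\item\label{it:sep} Suppose that all invariants are constant along trajectories. If $H\eta$ is a common level set of the $H$-invariant polynomials, then $\eta$ is homogeneous. If $H$ acts on $V$ through a compact group, this applies to every $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Poisson bracket of $h$ and an invariant is an invariant which vanishes at homogeneous covectors. Being polynomial on $V^*$, it is zero.

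(b) The orbit $G\eta$ is a common level set of the invariants. Hence it is closed, is an embedded submanifold, and contains the trajectory through $\eta$. So the Hamiltonian field of $\frac12h$ agrees at $\eta$ with that of some $A\in\g$. Finally, invariant polynomials separate the orbits of a compact linear group.
\end{proof}

The next lemma lets us work locally. The completeness argument in it is standard, see \cite{GH}.

\begin{lemma}\label{l:local}
Let $M$ be a connected, simply connected Lorentzian manifold whose timelike geodesics are homogeneous, and let $G$ be its connected isometry group. Then $G$ is transitive, every Killing field on a connected open subset of $M$ comes from $\g$, and $\h$ is the annihilator in $\so(V)$ of the tensors $(\nabla^jR)_o$, $j\ge0$. Two such manifolds which are locally isometric are isometric.
\end{lemma}

\begin{proof}
Any two points are joined by a broken timelike geodesic, if we ignore time orientation. So $M$ is homogeneous, and hence analytic. Its timelike geodesics are complete. Local Killing fields extend to $M$ by \cite{Am}.

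Let $X$ be a Killing field whose flow $\varphi_t$ is defined at a point $y$ for $|t|<\varepsilon$, and let $v\in T_yM$ be timelike. Put $\Gamma(t,s)=\exp(s\,d\varphi_tv)$. For each $t$, the Jacobi fields $\partial_t\Gamma$ and $X\circ\Gamma$ have the same initial data at $s=0$, so they coincide. Hence the flow is defined at $\exp v$ for $|t|<\varepsilon$. The same $\varepsilon$ then works at all points, and $X$ is complete.

By \cite[Chapter~VI, Theorem~7.2]{KN}, a linear isometry of $V$ preserving all $(\nabla^jR)_o$ is induced by a local isometry. This gives the description of $\h$. The last assertion holds because the local geometry determines $\g$, $\h$ and the inner product on $\g/\h$.
\end{proof}

For vectors $a,b$ of a Lorentzian vector space $V$, define $a\wedge b\in\so(V)$ by $(a\wedge b)v=\<a,v\>b-\<b,v\>a$. Then $[A,a\wedge b]=Aa\wedge b+a\wedge Ab$ for $A\in\so(V)$.

\begin{lemma}\label{l:iso}
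Let $\h\subset\so(V)$ be the annihilator of a family of tensors. Then one of the following holds.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:cpt} $\h$ annihilates a timelike vector.

\item\label{it:red} $\h=\so(V_0)\oplus\kg$, where $V=V_0\oplus E$ is an orthogonal sum, $V_0$ is Lorentzian, $\dim V_0\ge2$ and $\kg\subset\so(E)$.

\item\label{it:null} $\h=\kg\ltimes\ug$, where $V=\Span(p,q)\oplus W_0\oplus E$ is an orthogonal sum, $p$ and $q$ are null, $\<p,q\>=1$, $\ug=p\wedge W_0\ne0$ and $\kg\subset\so(W_0)\oplus\so(E)$.
\end{enumerate}
The algebra $\h$ in \eqref{it:cpt} and the algebra $\kg$ in \eqref{it:red} and \eqref{it:null} generate compact groups.
\end{lemma}

\begin{proof}
The algebra $\h$ is algebraic, so $\h=\rg\ltimes\ug$, where $\ug$ consists of nilpotent operators and $\rg$ is completely reducible. Moreover, if the sum of a boost in a Lorentzian plane and an operator in $\so$ of its orthogonal complement annihilates a tensor, then so does the boost. Indeed, the summands commute and are semisimple, with real and imaginary eigenvalues respectively.

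Suppose $\ug=0$. Let $V_0$ be a minimal invariant subspace containing a timelike vector, and let $E=V_0^\perp$. If $\dim V_0=1$ we get (a). If $V_0$ is irreducible and $\dim V_0>1$, then $\dim V_0\ge3$, and $\h$ projects onto $\so(V_0)$, because $\so(V_0)$ has no proper irreducible subalgebras \cite{DO}. As $\so(V_0)$ is simple and noncompact and $\so(E)$ is compact, we get (b). If $V_0$ is reducible, then by minimality a proper nonzero invariant subspace of $V_0$ is degenerate, which gives an invariant null line $\br p$. This line and an invariant complement to $p^\perp\cap V_0$ span an invariant Lorentzian plane, which must be $V_0$. The action on $V_0$ is nontrivial, and we get (b) by the first paragraph.

Suppose $\ug\ne0$. The maximal subalgebras of $\so(V)$ consisting of nilpotent operators are the algebras $p\wedge p^\perp$ with $p$ null, and distinct ones intersect trivially. So $\ug\subset p\wedge p^\perp$ for a unique null line $\br p$, which is therefore $\h$-invariant. As above, $\rg$ preserves a Lorentzian plane $\Span(p,q)$, and $\ug=p\wedge W_0$ with $W_0\perp p,q$. If $\rg$ acts nontrivially on that plane, then $p\wedge q\in\h$. For $0\ne w\in W_0$, the operators $p\wedge w$, $p\wedge q$, $q\wedge w$ span a copy of $\slt$, for which our tensors are highest weight vectors of weight zero. Hence $q\wedge w\in\h$, contradicting the invariance of $\br p$. So (c) holds with $\kg=\rg$.

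The algebras in the last assertion are annihilators of tensors in compact orthogonal algebras, so they generate closed subgroups.
\end{proof}

We now give some examples of types IV and V.

\begin{example}\label{ex:wave}
Let $F$ be a GO-space for a group $L_0$ with a central field $\xi$. Let $L=\br\times L_0$, where $\br$ acts trivially on $F$, and let $\theta$ be the first projection. Then \ref{W1} holds. If $L_0$ acts trivially on $W$, then \ref{W2} holds as well. The remaining data are an arbitrary skew-symmetric operator $C$ generating the action of $\br$ on $W$, an arbitrary symmetric $Q_0$, and an arbitrary linear map $\Phi_0$ from $W$ to the centre of the Lie algebra of $L_0$. For $F=\br$ and $\Phi_0=0$ we get the regular homogeneous plane waves \cite{BO}, with $Q_u=e^{uC}Q_0e^{-uC}$. They include the Cahen--Wallach spaces.

More examples come from the nilmanifolds associated with disjoint unions of complete graphs \cite{Nik}. For $K_2\sqcup K_2$, the space $F$ is the product of two Heisenberg groups, with contact forms $\omega_j=dz_j-s_j\,dt_j$. Taking $\xi=\partial_{z_1}$ and $W=\br$ we get, for all $\kappa_1,\kappa_2\in\br$, the GO-metric
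\[
2\,du\,\omega_1-(1+\kappa_1x^2)\,du^2+dx^2+(\omega_2-\kappa_2x\,du)^2+\sum\nolimits_{j=1}^2(ds_j^2+dt_j^2).
\]

Condition \ref{W2} does not follow from \ref{W1}. Let $N$ be the nilmanifold associated with $K_3$, with Lie algebra $\br^3\oplus\br^3$ and a standard metric. Take $F=\br\times N$, $L_0=F\rtimes\mathrm{SO}(3)$ and $W=\br^3$, with $\xi$ tangent to the first factor of $F$. By \cite[Theorem~2.10]{G}, the generator of a generic geodesic of $N$ rotates $W$ nontrivially about an axis determined by that geodesic.
\end{example}

\begin{example}\label{ex:schr}
On the anti-de Sitter space of curvature $-1$ there are Poincar\'e coordinates $u,v\in\br$, $r>0$, $x\in\br^{d-3}$, in which $\xi_0=\partial_v$ and the metric is
\begin{equation}\label{eq:ads}
r^{-2}(2\,du\,dv+dr^2+|dx|^2).
\end{equation}
Type IV with $F=\br$ gives the cometrics $h_0+\varepsilon\xi_0^2$, which are obtained by adding $-\varepsilon r^{-4}du^2$ to \eqref{eq:ads}. For $\varepsilon>0$ these are the Schr\"odinger space-times, see \cite{BHR}. All their timelike and null geodesics are homogeneous. We show at the end of Section~\ref{ss:ads} that for $\varepsilon\ne0$ and $d\ge4$ they are not GO-manifolds.
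\end{example}

\section{Proof of the Theorem}
\label{s:proof}

We first prove the ``only if'' parts. Suppose that the timelike geodesics of $M$ are homogeneous, and let $G$ be the connected isometry group. In Section~\ref{ss:conv} we show independently that manifolds of types I--V have homogeneous timelike geodesics. By Lemma~\ref{l:local} it therefore suffices to identify $M$ locally.

By Lemma~\ref{l:inv}\eqref{it:int}, all invariants are constant along trajectories. A vector annihilated by $\h$ extends to an invariant Killing field, and so \emph{it is the value of a central element of $\g$}. We go through the cases of Lemma~\ref{l:iso}.

\subsection{Reductive isotropy}
\label{ss:red}

In case \eqref{it:cpt} there is a central unit timelike field $\xi$, and all covectors are homogeneous by Lemma~\ref{l:inv}\eqref{it:sep}. So $M$ with the Riemannian cometric $h_F=h+2\xi^2$ is a GO-space for $G$, and $(M,h)$ is of type I.

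In case \eqref{it:red}, the subspaces $V_0$ and $E$ define invariant distributions. Their second fundamental tensors $(X,Y)\mapsto(\nabla_XY)^\perp$ are $\h$-equivariant maps $E\otimes E\to V_0$ and $V_0\otimes V_0\to E$. The first is zero, as $\so(V_0)$ annihilates no nonzero vector of $V_0$. So $E$ is tangent to a totally geodesic foliation. Let $F$ be the universal cover of the leaf through $o$. It is homogeneous under the simply connected group $L$ with Lie algebra $\{X\in\g:\ov X\in E\}$. The $\kg$-invariant polynomials on $E$ extend to $\h$-invariant polynomials on $V$, and so they give first integrals of the geodesic flow of $F$. By Lemma~\ref{l:inv}\eqref{it:sep}, $F$ is a GO-space for $L$.

The squared length of the $E$-component of the velocity is an invariant. So a geodesic tangent to $V_0$ remains tangent to it, which means that the second tensor is skew-symmetric. If it vanishes, then both distributions are parallel, and the leaves of $V_0$ have constant curvature because $\so(V_0)\subset\h$. Then $M$ is of type II. This always happens if $\dim V_0\ge3$, as there are then no $\so(V_0)$-invariant $2$-forms.

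Otherwise $\dim V_0=2$, and $M$ is locally a pseudo-Riemannian submersion with totally geodesic fibres over a Lorentzian surface $M_0$. That surface is locally homogeneous, so it has constant curvature. Let $da$ be its area form. The horizontal lifts of vector fields satisfy $[X^h,Y^h]=[X,Y]^h-da(X,Y)\xi$, where $\xi$ is a nonzero invariant vertical field. Thus $\xi$ is central in $\lf$, and it commutes with the horizontal lifts. The lifts $X^h+a(X)\xi$ then define a flat connection whose parallel transport preserves $\xi$ and the metrics of the fibres. In the corresponding local trivialisation $X^h=X-a(X)\xi$, and $M$ is of type III.

\subsection{Null rotations}
\label{ss:null}

From now on we are in case \eqref{it:null}. Put $U_w=p\wedge w$ for $w\in W_0$. The nilpotent elements of $\h$ are exactly those of $\ug$, and the common kernel of $\ug$ in $V$ is $\br p\oplus E$. Let $\xi$ be the central element with $\ov\xi=p$, and let $\theta=\<p,\cdot\>\in V^*\subset\g^*$.

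If $\theta(v)\ne0$, then an element of $\exp\ug$ removes the $W_0$-component of $v$. So the $H$-orbit of $v$ is determined by $\theta(v)$, $\<v,v\>$ and the values of the $\kg$-invariant polynomials on the $E$-component of $v$. By Lemma~\ref{l:inv}\eqref{it:sep},
\begin{equation}\label{eq:hom}
\text{every $\eta\in V^*$ with $\eta(\xi)\ne0$ is homogeneous.}
\end{equation}

For $X\in\g$ put $\Lambda_X=(\nabla X)_o\in\so(V)$. For $X,Y\in\g$ and $U\in\h$ we have
\begin{equation}\label{eq:Lambda}
\ov{[X,Y]}=\Lambda_X\ov Y-\Lambda_Y\ov X,\qquad \Lambda_U=U,\qquad \Lambda_{[Y,U]}=[\Lambda_Y,U].
\end{equation}
In particular, $\Lambda_Yp=\Lambda_\xi\ov Y$.

\begin{lemma}\label{l:b}
We have $\Lambda_\xi=p\wedge b$ for some $b\in W_0$. With $\beta=\<b,\cdot\>$,
\begin{equation}\label{eq:theta}
\theta([X,Y])=2\beta(X)\theta(Y)-2\theta(X)\beta(Y),
\end{equation}
so that $\g_0=\Ker\theta$ is a subalgebra. For $Y\in\g_0$ and $w\in W_0$ there is $w'\in W_0$ such that
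\begin{equation}\label{eq:YU}
[Y,U_w]=U_{w'}+\<w,\ov Y\>\xi,\qquad \<w',w\>=-\beta(Y)|w|^2-\<w,\ov Y\>\<b,w\>.
\end{equation}
\end{lemma}

\begin{proof}
As $\xi$ has constant length, $\Lambda_\xi p=0$. So $\Lambda_\xi=p\wedge b+\rho$, where $b\in W_0\oplus E$ and $\rho\in\so(W_0\oplus E)$. Since $\Lambda_\xi$ commutes with $\h$, we have $\rho W_0=0$ and $\kg b=0$. If $\ov Y=e\in E$, then $[Y,U_w]\in\h$, and by \eqref{eq:Lambda} it equals $\Lambda_\xi e\wedge w+p\wedge\Lambda_Yw$. Its component in $E\wedge W_0$ is $\rho e\wedge w$, and this must vanish. So $\rho=0$.

By \eqref{eq:Lambda}, $\theta([X,Y])=-2\<\Lambda_\xi\ov X,\ov Y\>$, which gives \eqref{eq:theta}. The $E$-component of $b$ is annihilated by $\h$, so it is the value of a central element $X$. Substituting this $X$ in \eqref{eq:theta} shows that the component is zero.

Let $Y\in\g_0$. Then $\Lambda_Yp=-\beta(Y)p$ and $\ov{[Y,U_w]}=\<w,\ov Y\>p$. So $[Y,U_w]-\<w,\ov Y\>\xi$ lies in $\h$, and by \eqref{eq:Lambda} it equals $p\wedge(\Lambda_Yw-\beta(Y)w-\<w,\ov Y\>b)$. As $\h\cap(p\wedge V)=\ug$, we get \eqref{eq:YU}.
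\end{proof}

Let $\g'$ be the largest ideal of $\g$ contained in $\g_0$, and let $\n$ be its nilradical, which is an ideal of $\g$. Put $W_0'=W_0\cap b^\perp$ and $\ug'=p\wedge W_0'$. Let $\ig$ be the ideal of $\g$ generated by $\ug'$ and $\xi$, and put $\cU=(\ug'+\br\xi)/\br\xi\cong W_0'$.

\begin{lemma}\label{l:ideal}
If $b=0$, then $\g'=\g_0$. If $b\ne0$, then $\g/\g'\cong\slt$. In both cases:
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item $\beta(\g')=0$ and $\h\cap\g'=\kg\oplus\ug'$;
\item\label{it:U} every $Y\in\g_0$ preserves $\cU$ and acts on it as $-\beta(Y)\,\id$ plus a skew-symmetric operator;
\item\label{it:i} $\ig\subset\n$, $[\n,\ig]\subset\br\xi$ and $\ig\cap\h=\ug'$;
\item\label{it:gen} $\ig/\br\xi=\sum_{j\ge0}\ad_X^j\cU$ for any $X\notin\g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b=0$ the first assertion and (a) are clear from \eqref{eq:theta}. Let $b\ne0$ and choose $D\in\g$ with $\ov D=q$. The linear forms $\theta$, $\beta=\frac12\theta([\cdot,D])$ and $\beta([\cdot,D])$ vanish on $\g'$. Evaluating them on $D$, $[U_b,D]$ and $U_b$ shows that they are independent. By Lie's classification (see \cite{Hof}), a real Lie algebra with a subalgebra of codimension one containing no nonzero ideal has dimension at most two or is isomorphic to $\slt$. So $\g/\g'\cong\slt$, and $\g'$ is the common kernel of the three forms. On $\h$ the first two vanish and the third is $U\mapsto\<b,Uq\>$. This proves (a).

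By \eqref{eq:YU}, the subspace $\ug'+\br\xi=(\ug+\br\xi)\cap\g'$ is an abelian ideal of $\g_0$, and (b) holds. This ideal lies in $\n$. Elements of $\n$ act on $\cU$ by nilpotent skew-symmetric operators, hence trivially. So $\ig$ is contained in the ideal $\{X\in\n:[\n,X]\subset\br\xi\}$ of $\g$. Elements of $\ig\cap\h$ are nilpotent, so they lie in $\ug\cap\g'=\ug'$. This proves (c). Finally, (d) follows from $\g=\br X\oplus\g_0$ and the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

For $\alpha\in\ig^*$ we denote by $\g_\alpha=\{Y\in\g:\alpha([Y,\ig])=0\}$ its stabiliser. By Lemma~\ref{l:geod}, if $A$ generates a covector whose restriction to $\ig$ is a nonzero multiple of $\alpha$, then $A\in\g_\alpha$.

\subsection{The case $b\ne0$}
\label{ss:ads}

Let $\s\cong\slt$ be any subalgebra complementary to $\g'$. Choose a basis of $\s$ with $[X_0,X_\pm]=\pm2X_\pm$, $[X_+,X_-]=X_0$ and $\s\cap\g_0=\Span(X_+,X_0)$. Equation \eqref{eq:theta} gives $\beta(X_+)=0$ and $\beta(X_0)=-1$. Since $\ad X_+$ and $\ad X_0$ have real eigenvalues, Lemma~\ref{l:ideal}\eqref{it:U} shows that $\cU$ consists of highest weight vectors of weight one. Hence $\ig=\ug'\oplus[\ug',X_-]\oplus\br\xi$. Taking values at $o$ and using $[\ig,\ig]\subset\br\xi$ we find
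\begin{equation}\label{eq:heis}
[U_{w_1},[U_{w_2},X_-]]=-\theta(X_-)\<w_1,w_2\>\xi,\qquad w_1,w_2\in W_0'.
\end{equation}
So $\ig$ is a Heisenberg algebra with centre $\br\xi$ (or $\ig=\br\xi$, if $W'_0=0$).

Choose a $\kg$-invariant $\alpha\in\ig^*$ with $\alpha(\xi)=1$ and $\alpha(\ug')=0$, and put $\m=\Ker\alpha$. The form $\alpha([\cdot,\cdot])$ is symplectic on $\m$, and $\ug'$ is Lagrangian. Therefore $\g=\g_\alpha\oplus\m$. The $\m$-component of $U_b$ commutes with $\ug'$, so it lies in $\ug'$. Thus $\g_\alpha$ contains an element $U_{w_0}$ with $w_0\in W_0\setminus W'_0$.

Put $\lf=\g_\alpha\cap\g'$. Then $\lf\cap\h=\kg$ and $\g_\alpha/\lf\cong\slt$. Let $Y\in\lf$. Applying $\alpha$ to \eqref{eq:YU} gives $\ov Y\perp W_0'$. Also $\theta(Y)=\beta(Y)=0$, so $\ov\lf\subset\br p\oplus E$. By \eqref{eq:YU}, $\lf$ normalises $\ug\cong W_0$ and acts on it by skew-symmetric operators. Moreover $[\lf,U_{w_0}]\subset\ug\cap\lf=0$. So the centraliser of $\lf$ in $\g_\alpha$ is an ideal which is not contained in $\lf$, and it projects onto $\g_\alpha/\lf$. We can therefore choose $\s$ inside this centraliser. Then $\g_\alpha=\s\oplus\lf$ is a direct sum of ideals.

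As $\theta$ and $\beta$ vanish on $U_{w_0}$, we can rescale $w_0$ so that $U_{w_0}\in X_++\lf$. Then $[U_{w_0},X_-]=X_0$ and $[U_{w_0},X_0]=-2X_+$, whence $-2\ov{X_+}=U_{w_0}^2\ov{X_-}=-\theta(X_-)|w_0|^2p$. Put $\xi_1=\frac12\theta(X_-)|w_0|^2\xi$. Then $X_+-\xi_1$ is a nilpotent element of $\h$, and so
\[
\ug=\ug'\oplus\br(X_+-\xi_1).
\]

Consider the ideal $\g_1=\s\oplus\m\oplus\br\xi$ of $\g$. By \eqref{eq:heis} there is a basis $U_i$ of $\ug'$ with $[U_i,[U_j,X_-]]=-2\delta_{ij}\xi_1$. The $\s$-module $\m$ is a sum of two-dimensional modules with highest weight vectors $U_i$, and two of its vectors of the same weight commute. This determines all brackets in $\g_1$. The same relations hold for the following Killing fields of \eqref{eq:ads}, where $d=\dim W_0+2$:
\begin{gather*}
X_-=-\partial_u,\qquad X_0=2u\partial_u+r\partial_r+\textstyle\sum_i x_i\partial_i,\qquad U_i=u\partial_i-x_i\partial_v,\\
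X_+=u^2\partial_u+u\big(r\partial_r+\textstyle\sum_i x_i\partial_i\big)-\frac12(r^2+|x|^2)\partial_v,\qquad \xi_1=-\frac12\partial_v.
\end{gather*}
The isotropy algebra at $u=v=0$, $r=1$, $x=0$ is spanned by the $U_i$ and $X_+-\xi_1$. So the pair $(\g_1,\ug)$ is that of a locally transitive action on the anti-de Sitter space, and $\xi$ acts as a field $\xi_0$ of the kind used in type IV.

We next split the cometric. The subspace $V_0=\ov{\g_1}=\br p\oplus W_0\oplus\br\ov{X_-}$ is Lorentzian, and $V_0=\g_1/\ug$ by dimension. As $\g=\g_1+\lf$, we have $\ov\lf=\br p\oplus E\supset V_0^\perp$. Write $h=h'+h''$ at $o$, with $h'\in S^2V_0$ and $h''\in S^2V_0^\perp$. Let $L$ be the simply connected group with Lie algebra $\lf$ and $K$ the identity component of the stabiliser of $o$ in $L$. Then $h_F=h''+\xi^2$ defines an invariant Riemannian cometric on $F=L/K$.

A self-adjoint operator on $V_0$ commuting with $\ug$ is scalar on $\br p\oplus W_0$. Hence the $\ug$-invariant elements of $S^2V_0$ are spanned by $h'$ and $p^2$. It follows that $h'=h_0+c'p^2$, where $h_0$ is a multiple of the anti-de Sitter cometric; the multiple is positive by comparing signatures. Furthermore, $h'$ is invariant under the adjoint action of $\lf$ on $\g_1/\ug$. Indeed, this action annihilates $p$ and $\ov{X_-}$, and on their orthogonal complement $\ug\ov{X_-}$ it agrees with the skew-symmetric action on $\ug$.

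Let $G_1$ and $U$ be the local groups of $\g_1$ and $\ug$. As $L$ normalises $U$, the map $(g_1U,lK)\mapsto g_1l\,o$ from $G_1/U\times F$ to $M$ is well defined near the base point. It is a submersion whose fibres are the integral curves of $\xi_0-\xi$. Writing $g_1l\,o=l(l^{-1}g_1l)o$ and using the $\Ad(L)$-invariance of $h'$, we see that it pushes $h'+h''=h_0+h_F+(c'-1)\xi^2$ forward to $h$.

To see that $F$ is a GO-space for $L$, take $\eta_F\in\ov\lf^{\,*}$ with $\eta_F(\xi)\ne0$ and extend it to $\eta\in V^*$ vanishing on $\m$. By \eqref{eq:hom}, $\eta$ is generated by some $A$, and $A\in\g_\alpha=\s\oplus\lf$. The $\lf$-component $Y$ of $A$ satisfies $\eta_F([Y,\lf])=0$ and $\ov Y-h_F\eta_F\in V_0\cap\ov\lf=\br p$. After adding a multiple of $\xi$, it generates $\eta_F$. By Lemma~\ref{l:inv}, all covectors of $F$ are homogeneous. So $M$ is of type IV.

Suppose $d\ge4$. Take $0\ne w\in W_0'$ and put $X=[U_w,X_-]$. The covector $\eta=\<\ov X,\cdot\>$ is spacelike and $\eta(\xi)=0$. We have $[X,X_0]=X$ and $[\h,X_0]\subset\ug+\br\xi$. So $\eta([A,X_0])=|\ov X|^2\ne0$ for every $A\in X+\h$, and $\eta$ is not homogeneous. Hence $d=3$ if $M$ is a GO-manifold.

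\begin{remark*}
For $\varepsilon\ne0$, the trace-free Ricci tensor in Example~\ref{ex:schr} is a nonzero multiple of $r^{-4}du^2$, so the curvature is not constant. The isotropy algebra contains $p\wedge p^\perp$, where $p=\ov{\xi_0}$, and the invariant field $\xi_0$ is not parallel. So the full isometry algebra falls under the present case with $\dim W_0=d-2$, and for $d\ge4$ the manifold is not GO.
\end{remark*}

\subsection{The case $b=0$}
\label{ss:wave}

Now $\theta$ is a character of $\g$, $\ug'=\ug$ and $\ig\subset\g_0$. Fix $D\in\g$ with $\ov D=q$. The element $[U_w,D]\in\ig$ has value $w$. So $\ov\ig=\br p\oplus W_0\oplus E_1$ for a $\kg$-invariant subspace $E_1\subset E$. Let $E_2$ be the orthogonal complement to $E_1$ in $E$.

Let $\z$ be the centre of $\ig$. It is an ideal of $\g$, and $p\in\ov\z\subset\br p\oplus E$. As $[U_w,[U_w,D]]\ne0$ for $w\ne0$, we have $\z\cap\h=0$. The form $B(X,X')=\<\ov X,\ov{X'}\>$ on $\ig$ is positive semidefinite, with kernel $\ug+\br\xi$. The next lemma is an analogue of Nikonorov's theorem \cite{Nk} that abelian ideals of Riemannian GO-spaces consist of fields of constant length.

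\begin{lemma}\label{l:const}
\leavevmode
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item $\z=\br\xi\oplus\z'$ for an ideal $\z'$ of $\g$.
\item The form $B$ is $\g_0$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a $\kg$-invariant inner product on $\z$, and denote by $(\cdot,\cdot)$ the dual one. It is $\h$-invariant, as $[\ug,\z]=0$. Fix $\lambda\in\z^*$ with $\lambda(\xi)\ne0$. The linear form $Y\mapsto(\lambda\circ\ad_Y,\lambda)$ vanishes on $\h+\z$, so it defines a form $P$ on $V$ with $P(\ov\z)=0$. If $\eta\in V^*$ extends $\lambda$, then by \eqref{eq:hom} it is generated by some $A$. As $\lambda\circ\ad_A=0$, we get $P(h\eta)=0$. The vectors $h\eta$ fill a coset of $\ov\z^\perp$ which is not contained in $p^\perp=\ov\z+\ov\z^\perp$. Hence $P=0$. By continuity this holds for all $\lambda$, so $\g$ acts on $\z$ by skew-symmetric operators. Take for $\z'$ the orthogonal complement to $\xi$.

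(b) For $Y\in\g_0$ put $B_Y(X,X')=B([Y,X],X')+B(X,[Y,X'])$. This is zero if $Y\in\h+\ig$, so we may assume that $\ov Y\in E_2$. By \eqref{eq:YU}, the kernel of $B_Y$ contains $\ug+\br\xi$.

For $X\in\ig$ we have $[X,U_w]=\<w,\ov X\>\xi$. Applying $\ad_Y$ gives $\<w,\ov{[Y,X]}\>+\<w',\ov X\>=0$, with $w'$ as in \eqref{eq:YU}. Since $[Y,D]\in\g_0$, we also have $[Y,[U_w,D]]\in[U_{w'},D]+\ug+\br\xi$. These two facts say that $[U_w,D]$ lies in the kernel of $B_Y$.

It remains to show that $B_Y(X,X)=0$ when $X\in\ig$ and $\ov X\in E_1$. Let $v=tq+\ov X+\ov Y$ with $t\ne0$. By \eqref{eq:hom}, $\<v,\ov{[A,X]}\>=0$ for some $A$ with $\ov A=v$. As $\<v,\h\ov X\>=0$, the same holds for every such $A$, in particular for $A=tD+X+Y$. Letting $t\to0$ gives $\<\ov X+\ov Y,\ov{[Y,X]}\>=0$. But $\ov Y\perp\ov\ig$, so $B(X,[Y,X])=0$.
\end{proof}

Choose a $\kg$-invariant $\alpha\in\ig^*$ with $\alpha(\xi)=1$ and $\alpha(\ug+\z')=0$. Put
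\[
\lf=\g_\alpha,\qquad \lf_0=\lf\cap\g_0,\qquad \m=\{X\in\Ker\alpha: B(X,\z)=0\},\qquad W=\ov\m.
\]
As $B$ is definite on $\z'$, we have $\Ker\alpha=\m\oplus\z'$. The form $\alpha([\cdot,\cdot])$ is nondegenerate on $\m\cong\ig/\z$, and $\alpha([\g,\z])=0$. Hence $\g=\lf\oplus\m$, with $\z\subset\lf_0$. Since $\kg\subset\lf$ and $\ug\subset\m$, we get $\lf\cap\h=\kg$ and $V=\ov\lf\oplus W$. The space $W=\m/\ug$ is Euclidean. By Lemma~\ref{l:const}, $\lf_0$ preserves $\m$ and $\ug=\m\cap\Ker B$, and it acts on $W$ by a skew-symmetric representation $\sigma$.

Let $L$ be the simply connected group with Lie algebra $\lf$, let $K$ be the identity component of the stabiliser of $o$ in $L$, and put $S=L/K$.

\begin{lemma}\label{l:S}
We have $\ov\lf=W^\perp$. For the Lorentzian cometric $h_S$ of the metric induced on $S$, all covectors are homogeneous with respect to $L$.
\end{lemma}

\begin{proof}
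Every $\eta\in V^*$ with $\eta|_\ig=\alpha$ is generated by an element of $\lf$, so $h\eta\in\ov\lf$. These vectors span $(W\oplus\ov{\z'})^\perp$. Together with $\ov{\z'}\subset\ov\lf$ they span $W^\perp$. So $W^\perp\subset\ov\lf$, and the dimensions agree.

Next, $[\ug,\lf]\subset\m$. Indeed, $[\ug,\lf]\subset\Ker\alpha$, and its image in $V$ lies in $\br p\oplus W_0\subset\ov\z^\perp$. Let $\eta(\m)=0$ and $\eta(\xi)\ne0$. Then $h\eta\in\ov\lf$, so $\eta$ is generated by $Y+U$ with $Y\in\lf$ and $U\in\ug$. We get $\eta([Y,\lf])=-\eta([U,\lf])=0$, so $Y$ generates $\eta|_\lf$. Now apply Lemma~\ref{l:inv}.
\end{proof}

The character $\theta$ is nonzero on the radical of $\lf$. Averaging over the compact group generated by $\kg$ and adding a multiple of $\xi$, we find $T$ in that radical with
\[
[\kg,T]=0,\qquad\theta(T)=1,\qquad\<\ov T,\ov T\>=-1.
\]
The vector $\ov T+\frac12p$ is null, so $h_S=2p\ov T+h_F$ at the base point, with a positive definite $h_F\in S^2\ov{\lf_0}$. Let $L_0$ be the kernel of $\theta:L\to\br$, let $F=L_0/K$, and define $u:S\to\br$ by $u(lK)=\theta(l)$. The flow $lK\mapsto l\exp(tT)K$ commutes with $L$, increases $u$ by $t$, and preserves $h_S$ by Lemma~\ref{l:inv}\eqref{it:int}. It identifies $S$ with $\br\times F$ in such a way that
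\[
h_S=2\xi\,\partial_u+h_F,
\]
and $L$ acts diagonally, by translations through $\theta$ on $\br$ and by isometries on $F$. Apply Lemma~\ref{l:S} and Lemma~\ref{l:geod}\eqref{it:diff} to a covector of $S$ which vanishes on $\partial_u$ and restricts to $\eta_F$ on $F$. We get $Y\in\lf$ which generates $\eta_F$ on $F$ and has $\theta(Y)=\eta_F(\xi)$. This is \ref{W1}.

We now compute the cometric of $M$. As $\g=\lf+\ig$, the element $T$ lies in the radical of $\g$, so $[T,\g]\subset\n$. By Lemma~\ref{l:ideal}\eqref{it:i}, $[[T,\lf],\ig]\subset\br\xi\cap\Ker\alpha=0$. Thus $\ad_T$ commutes with $\ad\lf$ on $\ig$. This has two consequences. First, $\sigma$ extends to $\lf$ by $\sigma(T)=0$. Second, by Lemma~\ref{l:ideal}\eqref{it:U},\eqref{it:gen}, the $\lf_0$-module $\Ker\alpha\cong\ig/\br\xi$ is completely reducible. So we can identify $W$ with an $\lf_0$-invariant complement to $\ug$ in $\m$. Define
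\[
\Psi:W\times S\to M,\qquad \Psi(x,lK)=\exp\big(e^{\theta(l)\ad_T}x\big)\,l\,o.
\]
This map is $L$-equivariant. Its differential at $(x,K)$, followed by the differential of $\exp(-x)$, is the identity on $\ov{\lf_0}$. Since $\ig$ is two-step nilpotent, it sends the vector $x'\in W$ and the vector $\partial_u$ respectively to the values at $o$ of
\[
x'-\tfrac12[x,x']\qquad\text{and}\qquad T+[T,x]-\tfrac12[x,[T,x]].
\]
Here $[x,x']$ and $[x,[T,x]]$ are multiples of $\xi$, and $[T,x]\in\ug\oplus W\oplus\z'$. So $\Psi$ is a local diffeomorphism. At $o$, the cometric $h$ is the sum of $2p\ov T+h_F$ and the Euclidean cometric of $W$. Substituting the above expressions and using equivariance, we find that $h$ corresponds under $\Psi$ to
\begin{equation}\label{eq:prewave}
\sum\nolimits_i\partial_i^2+h_F+2\xi\,\Big(\partial_u+\sum\nolimits_i(Nx)_i\partial_i+e^{u\ad_T}\Phi_0x\Big)+\<Qx,x\>\xi^2.
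\end{equation}
Here $-\Phi_0x$ is the $\z'$-component of $[T,x]$, and $N$ and $Q$ are operators on $W$, with $Q$ symmetric. All three maps are $L_0$-equivariant, being built from $\ad_T$, the bracket and equivariant projections.

Let $N_s$ and $N_a$ be the symmetric and the skew-symmetric parts of $N$. The change of variable $y\mapsto\exp(-\frac12\<N_sx,x\>\xi)\,y$ on $F$ commutes with $L$ and replaces $\partial_i$ by $\partial_i-(N_sx)_i\xi$. It replaces $N$ by $N_a$ in \eqref{eq:prewave} and otherwise changes only $Q$. The change of variable $x\mapsto e^{-uN_a}x$ then removes $N_a$ and replaces $\sigma(l)$ by $e^{-\theta(l)N_a}\sigma(l)$. The result is \eqref{eq:wave}, so $M$ is of type V.

Suppose finally that $M$ is a GO-manifold. Take $w\in W$ and a nonzero $\eta_F\in\ov{\lf_0}^{\,*}$ with $\eta_F(\xi)=0$. Extend $\eta_F$ to $\eta\in V^*$ by $\eta(T)=0$ and $\eta|_W=\<w,\cdot\>$. The vector $h\eta=w+h_F\eta_F$ is spacelike. So $\eta$ is generated by $Y+X$, where $Y\in\lf_0$, $X\in\m$, $\ov Y=h_F\eta_F$ and $\ov X=w$. As $\eta(\xi)=0$, the equation $\eta([Y+X,\m])=0$ gives $\sigma(Y)w=0$. As $\eta([X,\lf_0])=\<w,\sigma(\lf_0)w\>=0$, the equation $\eta([Y+X,\lf_0])=0$ shows that $Y$ generates $\eta_F$. This proves \ref{W2} for geodesics through the base point, and hence for all, since $L_0$ is transitive on $F$.

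\subsection{The converse}
\label{ss:conv}

We show that manifolds of types I--V are complete and that the required covectors are homogeneous. In each case we write $\mu=\eta(\xi)$, which is constant along trajectories.

In type I all covectors are homogeneous, as $h$ differs from $h_F$ by a multiple of $\xi^2$. The same is true in type II, because all covectors of both factors are homogeneous.

In type III, let $X$ be a Killing field on $M_0$. The form $\mathcal L_Xa$ is exact, say $\mathcal L_Xa=-d\varphi$, and $X+\varphi\xi$ is a complete Killing field on $M$ commuting with $L$. The Hamiltonians $h_F$ and $h-h_F$ commute. A trajectory of the second one gives a horizontal curve whose projection $\gamma$ to $M_0$ satisfies $\nabla_{\dot\gamma}\dot\gamma=\mu J\dot\gamma$, where $J$ is the parallel skew-symmetric operator corresponding to $\pm da$. Take $X$ with $X=\dot\gamma(0)$ and $\nabla X=\mu J$ at $\gamma(0)$. The orbit of $X$ satisfies the same equation, so it is $\gamma$. Choose the constant in $\varphi$ so that $X+\varphi\xi$ is horizontal over $\gamma(0)$. This field then generates that trajectory: along both motions the covector on $F$ is moved by the flow of $\xi$ with speed $-a(\dot\gamma)$. Adding an element of $\lf$ which generates the covector on $F$, we see from Lemma~\ref{l:geod}\eqref{it:diff} that every covector is homogeneous. In particular, types I--III are complete.

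In types IV and V, the restriction of $h$ to the hyperplane $\mu=0$ is positive semidefinite with a one-dimensional kernel, and $h$ maps that kernel onto $\br\xi$. So $h$ is Lorentzian and $\xi$ is a null Killing field. Every timelike or null geodesic either has $\mu\ne0$ or is an affinely parametrised orbit of a multiple of $\xi$.

In type IV, the trajectories are the projections of those of $h_0+h_F+c\,\xi^2$ on $M_0\times F$ with $\eta_0(\xi_0)=\eta_F(\xi)=\mu$. These are complete, since the three summands commute and have complete flows. The group $L$ and the centraliser of $\xi_0$ in the isometry group of $M_0$ both act on $M$. So it suffices to generate $\eta_0$ by an element of that centraliser. Represent $\eta_0$ by a point $X$ of the quadric and a tangent vector $v$. Then $\mu=\<a_1,X\>\<a_2,v\>-\<a_2,X\>\<a_1,v\>$. Given two pairs $(X,v)$ with the same $\mu\ne0$ and the same $\<v,v\>$, Witt's theorem provides a linear isometry which takes one pair to the other and restricts to a unimodular map of $\Span(a_1,a_2)$. This isometry preserves $\xi_0$. So the trajectory of $\eta_0$ lies in a closed orbit of the centraliser, and as in Lemma~\ref{l:inv}\eqref{it:sep} it is generated by an element of its Lie algebra. If $d=3$, then $M_0$ is the universal cover of $\mathrm{SL}(2,\br)$ with a bi-invariant metric, and $\xi_0=a_1\wedge a_2$ lies in one of the two simple ideals of $\so(2,2)$. The other ideal commutes with $\xi_0$ and generates all geodesics, so $M$ is a GO-manifold.

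In type V, the group $L$ acts on $M$ by the isometries $(u,x,y)\mapsto(u+\theta(l),\sigma(l)x,ly)$. Write a covector as $(\tau,\nu,\eta_F)$, where $\tau\in\br$ and $\nu\in W$ are the momenta conjugate to $u$ and $x$, and put $\lambda=\eta_F|_\z$. As $\z$ is abelian and consists of Killing fields of $F$, the form $\lambda$ is constant along trajectories, and
\[
\dot u=\mu,\qquad\dot x=\nu,\qquad\dot\nu=-\mu\,\Phi_u^*\lambda-\mu^2Q_ux.
\]
Let $f:\br\to W$ and $z:\br\to\z$ satisfy $f''=-Q_uf$, $z'=\Phi_uf$ and $z(0)=0$. By the above equations the function
\[
Z_f=\<f(u),\nu\>-\mu\<f'(u),x\>+\lambda(z(u))
\]
is constant along trajectories. So it defines a Killing field, which is clearly complete. These fields and $L$ generate a transitive group, and we need only consider covectors at the points with $u=0$ and $x=0$.

By \ref{W1}, choose $Y\in\lf$ which generates $\eta_F$ on $F$ and has $\theta(Y)=\mu$. At our covector,
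\begin{align*}
\tfrac12dh&=\<\nu,d\nu\>+\tfrac12dh_F+\mu\,d\tau+\tau\,d\mu+\mu\,\lambda(\Phi_0\,dx),\\
dY&=\tfrac12dh_F+\mu\,d\tau+\<\sigma(Y)\,dx,\nu\>,\\
dZ_f&=\<f(0),d\nu\>-\mu\<f'(0),dx\>+\big(\<f'(0),\nu\>+\lambda(\Phi_0f(0))\big)\,du.
\end{align*}
Take $f(0)=\nu$. By Lemma~\ref{l:geod}\eqref{it:diff}, the field $Y+Z_f+\tau\xi$ generates the covector provided that
\begin{equation}\label{eq:last}
\mu\big(f'(0)+\Phi_0^*\lambda\big)=-\sigma(Y)\nu,\qquad \<f'(0)+\Phi_0^*\lambda,\nu\>=0.
\end{equation}
If $\mu\ne0$, the first equation determines $f'(0)$, and the second follows because $\sigma(Y)$ is skew-symmetric. If $\mu=0$ and \ref{W2} holds, we can choose $Y$ with $\sigma(Y)\nu=0$, and then $f'(0)=-\Phi_0^*\lambda$ solves \eqref{eq:last}. So all timelike and null covectors are homogeneous, and under \ref{W2} all covectors are.

Trajectories with $\mu=0$ are complete even without \ref{W2}. Along them $u$, $\tau$, $\nu$ and $\lambda$ are constant, $x$ is an affine function of time, and $\eta_F$ moves by the geodesic flow of $F$ composed with the flow of $\xi$ at the speed $\tau+\lambda(\Phi_ux)$.

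This proves the Theorem. We have also shown that manifolds of types I--V are complete and that their null covectors are homogeneous, which gives the Corollary. \qed

\end{document}
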